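# Two competing mutations without couplings: a short proof of the results of Billiard and Smadi on clonal interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billiard and Smadi described the fate of two mutations in a competitive birth and death process with large carrying capacity $K$. They obtained invasion times, invasion probabilities, a return of the wild type, and Rock-Paper-Scissors cycles. We give a short proof of their six propositions. It rests on one estimate for the harmonic sum of a population size, valid from the first individual up to extinction. On the time scale $\log K$, this estimate forces the averaged densities to be Lotka–Volterra equilibria, which are then identified from the signs of the invasion fitnesses. We also correct the original statements; in particular, two of them fail for one sign pattern.

## Introduction

The chance that a beneficial mutation spreads, and the time it needs, have been studied since Fisher, Haldane and Wright. In large asexual populations several such mutations often compete, which is called clonal interference [12]. Billiard and Smadi [3] analysed this competition in the individual based model of [11, 5], where fitnesses need not be transitive. Their main results are six propositions. They show that a first mutant can delay, hasten, prevent or enable the invasion of a second one, that the second can restore the wild type, and that the three types can cycle.

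The proof in [3] cuts time into stochastic and deterministic phases. Small populations are enclosed between branching processes, large ones are compared with differential equations, and the errors are passed from phase to phase. When three types are abundant, it appeals to Zeeman's classification [16]. Later work follows the exponents $\log(1+N)/\log K$, in the spirit of Durrett and Mayberry [10], and covers recurrent mutations and many types [7, 8]. It also proceeds by couplings and induction over phases; see [4] for an account and [2] for a recent use of branching comparisons.

We replace this scheme by one identity. Up to an error $o(\log K)$, the logarithm of a population size is the time integral of its growth rate, whether the population is small or large, growing or declining. Growth rates are affine in the densities, so the identity passes to weak limits, and the replacement of one resident by another needs no separate study. We use no coupling, no formula for branching processes, and no classification of three-dimensional flows.

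Several ingredients are borrowed. The link between logarithms and time averages is classical for Lotka–Volterra equations [14]. Berthier [1] used it to obtain a complementarity problem for symmetric systems with small initial data. Champagnat, Méléard, Mirrahimi and Tran [6] combined a semimartingale decomposition of the exponents with compactness, for supercritical populations that stay above a power of $K$ and do not compete. Lemma 5.1 adapts average Lyapunov functions [15, 14], and weights like those of Section 6 appear in [13]. Lemma 5.3 uses the gambler's ruin martingale. What we add is an estimate that survives competition and extinction, and the resulting proof.

Sections 1 and 2 contain the model and the results. Sections 3 to 5 develop the method, and Section 6 proves the propositions. Appendix A proves a standard estimate, and Appendix B gives two counterexamples. References to [3] are to its May 2015 arXiv version.

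## 1. Model

Let $N=(N_0,N_1,N_2)$ count the individuals of types $0,1,2$. Put $X=N/K$ and $L=\log K$, and let $\|\cdot\|$ be the $\ell^1$ norm. An $i$-individual gives birth at rate $\beta_i$ and dies at rate $\delta_i+\sum_jC_{i,j}X_j$. All these constants are positive. Its growth rate is $r_i(X)$, where
$$r_i(x)=\rho_i-\sum_jC_{i,j}x_j,\qquad \rho_i=\beta_i-\delta_i .$$
We assume $\rho_i>0$; for the mutants this follows from the hypotheses below. Let $\phi$ be the flow of $\dot x_i=x_ir_i(x)$ on $\mathbb R_+^3$.

The monomorphic equilibria are $\bar e_i=\bar n_ie_i$, with $\bar n_i=\rho_i/C_{i,i}$. The invasion fitnesses are $S_{ij}=r_i(\bar e_j)$. An equilibrium $\bar e_{ij}$ with support $\{i,j\}$ exists exactly when $S_{ij}S_{ji}>0$. It is then unique, and we put $S_{kij}=r_k(\bar e_{ij})$. As in the case analysis of [3], invasion fitnesses are nonzero.

We use the following classical facts [14, Chapter 3]. Every orbit in a coordinate plane converges to an equilibrium. The point $\bar e_j$ attracts its open half-axis, and if $S_{ij},S_{ji}>0$, then $\bar e_{ij}$ attracts its open quadrant. Both attractions are uniform on compact sets.

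Throughout, $N(0)=\lfloor\bar n_0K\rfloor e_0+e_1$ and $S_{10}>0$. One individual of type 2 is added at time $\alpha L$. This defines $\mathbb P^{(1,2)}$; under $\mathbb P^{(2)}$ the first mutant is omitted. Set
$$t_1=\frac1{S_{10}},\qquad \pi_1=\frac{S_{10}}{\beta_1},\qquad (z_1,S)=\begin{cases}(\bar e_1,S_{21})&\text{if }S_{01}<0,\\ (\bar e_{01},S_{201})&\text{if }S_{01}>0.\end{cases}$$
Thus $z_1$ is the state produced by the first mutant, and $S=r_2(z_1)$. Assumptions 2 and 4 of [3] are:

- **(Early)** $S_{20}>0$ and $0\vee(t_1-1/S_{20})<\alpha<t_1$.
- **(Late)** $\alpha>t_1$, and $\alpha<t_1+1/|S_{01}|$ if $S_{01}<0$.

Final states, the time needed to reach them, and invasion are defined by
$$\begin{aligned}\mathrm{FS}(z)&=\{\|X(t)-z\|\le\varepsilon\text{ for all }t\in(\beta L,e^{VK})\},\\ T(z)&=\inf\{s>0:\|X(t)-z\|\le\varepsilon\text{ for all }t\in(s,e^{VK})\},\\ \mathrm{Inv}&=\{X_2(t)>n\text{ for all }t\in(\beta L,e^{VK})\}.\end{aligned}$$
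Statements about $\mathrm{FS}$ and $T$ hold for every small $\varepsilon>0$, with suitable $\beta,V>0$. Positive limits for $\mathrm{Inv}$ hold for suitable $n,\beta,V>0$, and zero limits hold for all $n,\beta,V>0$.

Fix $0<h<\min(\alpha,|\alpha-t_1|,1/\rho_1,1/\rho_2)$. The events that the mutants become established are
$$E_1=\{N_1(hL)>0\},\qquad E_2=\{N_2((\alpha+h)L)>0\}.$$
Limits are taken as $K\to\infty$. We write "$U\to u$ on $A$" if $\mathbb P(A,\,|U-u|>\eta)\to0$ for all $\eta>0$.

## 2. Results

The numbering is that of [3].

### 2.1 Is the second mutant delayed or hastened?

**Proposition 1.** *Assume (Early), $S_{02},S_{12}<0$ and $0<S<S_{20}$. If $S_{21}<0$, assume also $S_{012}>0$. Then the probability of $\mathrm{FS}(\bar e_2)$ tends to $S_{20}/\beta_2$ under both $\mathbb P^{(1,2)}$ and $\mathbb P^{(2)}$. Under $\mathbb P^{(1,2)}$,*
$$\frac{T(\bar e_2)}L-\alpha\to\begin{cases}1/\tilde S_{20}&\text{on }E_1\cap E_2,\\ 1/S_{20}&\text{on }E_1^c\cap E_2,\end{cases}\qquad \frac1{\tilde S_{20}}=\frac1S+(t_1-\alpha)\Big(1-\frac{S_{20}}S\Big).$$
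*These two events have limiting probabilities $\pi_1S_{20}/\beta_2$ and $(1-\pi_1)S_{20}/\beta_2$. Moreover $\tilde S_{20}<S_{20}$.*

**Proposition 2.** *Assume (Early), $S_{02},S_{12}<0$ and $S>S_{20}$. Then the same limits hold, and $\tilde S_{20}>S_{20}$.*

### 2.2 Can the first mutant prevent or enable the second?

**Proposition 3.** *Assume (Early) or (Late), and $S<0<S_{20}$. Then*
$$\mathbb P^{(1,2)}(\mathrm{Inv}\cap E_1)\to0,\qquad \mathbb P^{(1,2)}(\mathrm{Inv})\to(1-\pi_1)\frac{S_{20}}{\beta_2},\qquad \mathbb P^{(2)}(\mathrm{Inv})\to\frac{S_{20}}{\beta_2}.$$

In the remaining statements, $d=\alpha-t_1+1/S$.

**Proposition 4.** *Assume (Late), $S_{20}<0<S$, and one of the following:*

1. *$S_{01}<0$ and $d>1/|S_{01}|$;*
2. *$S_{01}<0$, $d<1/|S_{01}|$, and either $S_{12}>0$ or $S_{12},S_{02}<0$;*
3. *$S_{01}>0$, and $S_{02},S_{12},S_{102}$ are not all negative.*

*Then $\mathbb P^{(1,2)}(\mathrm{Inv})\to\pi_1S/\beta_2$, whereas $\mathbb P^{(2)}(\mathrm{Inv})\to0$.*

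### 2.3 Can the wild type come back?

Consider the cyclic signs
$$S_{01}<0<S_{10},\qquad S_{12}<0<S_{21},\qquad S_{20}<0<S_{02}.\tag{2.1}$$

**Proposition 5.** *Assume (Late), (2.1) and $S_{02}/(|S_{12}||S_{01}|)<d<1/|S_{01}|$. Then*
$$\mathbb P^{(1,2)}(\mathrm{FS}(\bar e_0)\cap E_1)\to\pi_1\frac{S_{21}}{\beta_2},\qquad \mathbb P^{(1,2)}(\mathrm{FS}(\bar e_0)\cap E_1^c)\to1-\pi_1 .$$

### 2.4 Rock-Paper-Scissors cycles

Read types modulo 3 and fix $0<\varepsilon<\min_i\bar n_i$. Let $\sigma_0=0$ and $\sigma_m=\inf\{t\ge\sigma_{m-1}:X_m(t)\ge\varepsilon\}$. The $l$th cycle is $[\sigma_{3l-2},\sigma_{3l+1}]$. Let $D_l$ be its duration and $\mathcal N$ the number of completed cycles.

**Proposition 6.** *Assume (Late), (2.1) and*
$$d<\min\Big(\frac1{|S_{01}|},\ \frac{S_{02}}{|S_{12}||S_{01}|},\ \frac{S_{02}S_{10}}{|S_{12}||S_{01}||S_{20}|}\Big).\tag{2.2}$$
*Then $\mathbb P^{(1,2)}(\mathcal N\ge l)\to\pi_1S_{21}/\beta_2$ for every $l\ge1$, and on $\{\mathcal N\ge l\}$,*
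$$\frac{D_l}L\to d\Big(1+\frac{|S_{01}|}{S_{02}}+\frac{|S_{01}||S_{12}|}{S_{02}S_{10}}\Big)\lambda^{l-1},\qquad \lambda=\frac{|S_{01}||S_{12}||S_{20}|}{S_{02}S_{21}S_{10}}.$$

**Remark.** These limits imply the estimates with errors of order $\varepsilon$ in [3]. The statements differ from the printed ones in four ways.

- The probabilities under $\mathbb P^{(1,2)}$ printed in Propositions 3 and 5 omit the contribution of $E_1^c$. We give both contributions.
- Invasion times are always counted from $\alpha L$, as in the proof in [3].
- Cycles are delimited in [3] by local maxima, of which a jump process has many. We use the hitting times between which the proof in [3] measures them.
- Proposition 1 excludes $S_{21},S_{012}<0$, and Proposition 4(3) excludes $S_{02},S_{12},S_{102}<0$. This is the same sign pattern, with 0 and 1 exchanged. Appendix B shows that both propositions are false without the exclusion.

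## 3. Population sizes on the logarithmic scale

Choose $M>\bar n_0+2$ such that $\sum_ix_ir_i(x)\le-1$ whenever $\|x\|\ge M-1$. The set $B=\{x\in\mathbb R^3_+:\|x\|\le M\}$ is forward invariant under $\phi$. The first lemma is the usual law of large numbers with exponential error bounds (see [9]); its proof is in Appendix A.

**Lemma 3.1.** *For all $\varepsilon,T>0$ there is $V>0$ such that, with probability tending to one,*
$$X(t)\in B\quad\text{and}\quad\|X(t+s)-\phi_s(X(t))\|\le\varepsilon\qquad\text{for all }t\le e^{VK},\ s\le T.\tag{3.1}$$

Let $a_0=a_1=0$ and $a_2=\alpha$. Let $\theta_i^KL\ge a_iL$ be the extinction time of type $i$, and put $Y_i^K(t)=\log(1+N_i(tL))/L$.

**Lemma 3.2.** *For every $T$, in probability,*
$$\sup_{a_i\le t\le T}\Big|Y_i^K(t)-Y_i^K(a_i)-\int_{a_i}^{t\wedge\theta_i^K}r_i(X(sL))\,ds\Big|\to0.\tag{3.2}$$

*Proof.* By Lemma 3.1 we may stop $X$ when it leaves $B$. Let $H(n)=1+\frac12+\dots+\frac1n$ and $H(0)=0$, so that $|H(n)-\log(1+n)|\le1$. When $N_i=n\ge1$, the drift of $H(N_i)$ is
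$$\frac{\beta_in}{n+1}-\frac{(\beta_i-r_i(X))\,n}{n}=r_i(X)-\frac{\beta_i}{n+1}.$$
The bracket of its martingale part grows at the rate $\beta_in/(n+1)^2+(\beta_i-r_i(X))/n$, which is bounded. By Doob's inequality, this martingale is $O(\sqrt L)$ in probability on $[0,TL]$.

It remains to integrate $1/(N_i+1)$ over the lifetime of type $i$ before $TL$. For any $m$, the integral is at most $TL/m+\Lambda_m$, where $\Lambda_m$ is the total time spent by $N_i$ in $\{1,\dots,m\}$. From any such state, with probability at least $c_m=(e^{-\beta_i}(1-e^{-\delta_i}))^m$, all $i$-individuals die without offspring within one unit of time. Hence $\mathbb E\Lambda_m\le1/c_m$. Divide by $L$, and let $K$ and then $m$ tend to infinity. ∎

A diagonal argument gives events $G_K$, with $\mathbb P(G_K)\to1$, having the following property. Along any sequence of trajectories $\omega_K\in G_K$, (3.2) holds for every $T$, and (3.1) holds for every $\varepsilon,T$ once $K$ is large, with $V=V(\varepsilon,T)$.

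Any such sequence has a subsequence along which $\theta_i^K\to\theta_i\in[a_i,\infty]$ and, by the Arzelà–Ascoli theorem,
$$\int_0^tX(sL)\,ds\to\int_0^tx(s)\,ds$$
locally uniformly, for some measurable $x$ with values in $B$. Since $r_i$ is affine, $Y^K$ converges locally uniformly to a Lipschitz function $y$. It satisfies $y(0)=(1,0,0)$, $y_2=0$ on $[0,\alpha]$, and
$$y_i(t)=y_i(a_i)+\int_{a_i}^{t\wedge\theta_i}r_i(x(s))\,ds,\qquad 0\le y_i\le1,\qquad y_i(\theta_i)=0\ \text{ if }\theta_i<\infty.\tag{3.3}$$
We call $(x,y)$ a *limit path* and $y_i$ the *level* of type $i$.

To prove that a sequence of events has probability tending to zero, it suffices to show that it contains no such convergent sequence of trajectories. Apart from Lemma 5.3, the rest of the proof is therefore deterministic. Statements about $x$ hold almost everywhere.

## 4. Limit paths

**Lemma 4.1.**

(a) *$x_i(t)=0$ when $y_i(t)<1$, and $r_i(x(t))=0$ when $y_i(t)=1$. In particular, $x(t)$ is an equilibrium.*

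(b) *Suppose $y_j(a)=1$, and $r_j(x(t))>0$ at the times $t\in(a,b)$ where $y_j(t)<1$. Then $y_j=1$ and $r_j(x)=0$ on $(a,b)$.*

*Proof.* (a) On a compact interval where $y_i<1$, we have $X_i(tL)\le K^{-c}$ for some $c>0$ and large $K$. At a point where $y_i=1$, the function $y_i$ is maximal, so its derivative $r_i(x)$ vanishes.

(b) By (3.3), $y_j$ would increase at the beginning of any excursion below 1, which is impossible. Now apply (a). ∎

### 4.1 Two types

**Lemma 4.2.** *Let $\{i,j,k\}=\{0,1,2\}$. Suppose $y_j(a)=1$ and $y_k<1$ on $(a,b)$.*

(a) *If $y_i<1$ on $(a,b)$, or if $S_{ij}<0<S_{ji}$, then $x=\bar e_j$ on $(a,b)$.*

(b) *If $y_i(a)=1$ and $S_{ij},S_{ji}>0$, then $x=\bar e_{ij}$ on $(a,b)$.*

*Proof.* When $y_j<1$, the equilibrium $x$ is $0$ or $\bar e_i$, and it is $0$ if also $y_i<1$. In every case $r_j(x)>0$. So $r_j(x)=0$ on $(a,b)$ by Lemma 4.1(b). In (a), the only available equilibrium with this property is $\bar e_j$. In (b), symmetry also gives $r_i(x)=0$. ∎

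While $x$ equals a constant $z$, each living type $k$ has slope $r_k(z)$. If its level reaches 0 with negative slope during this interval, it dies out at that time, by (3.3).

### 4.2 Three types

Put $g_k=r_k/\rho_k$. Since $g_k(0)=1$, a combination of the $g_k$ whose coefficients sum to zero is a linear form.

**Lemma 4.3.** *Let $\{i,j\}=\{0,1\}$. Assume $S_{01},S_{10},S_{201},S_{2i}>0$ and $S_{02},S_{12}<0$. Assume also that $S_{2j}>0$, or that $S_{2j}<0<S_{ij2}$. If $y(s)=(1,1,1)$, then $x=\bar e_2$ on $(s,\infty)$.*

*Proof.* Suppose $S_{2j}>0$. Then $r_2>0$ at every equilibrium without type 2, so $r_2(x)=0$ after $s$ by Lemma 4.1(b). Neither $\bar e_{02}$ nor $\bar e_{12}$ exists. For $k=0,1$, the linear form $g_2-g_k$ is positive at $\bar e_k$, $\bar e_{01}$ and $\bar e_2$, hence on the cone they span. These two cones cover $\mathbb R_+^3$, so there is no interior equilibrium. Only $\bar e_2$ remains.

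Suppose $S_{2j}<0<S_{ij2}$. Choose $\mu>0$ so that the linear form $\ell=g_2+\mu g_i-(1+\mu)g_j$ vanishes at $\bar e_j$. It is positive at $\bar e_{01}$ and $\bar e_{j2}$, hence at $\bar e_i$ and $\bar e_2$. Increasing $\mu$ slightly makes it positive at $\bar e_j$ too. Adding a small multiple of $g_j$ then gives $\nu>0$ with $g_2+\mu g_i-\nu g_j>0$ on $\mathbb R_+^3$.

By (3.3), $y_2/\rho_2+\mu y_i/\rho_i-\nu y_j/\rho_j$ is strictly increasing just after $s$. Since $y_2,y_i\le1$, this forces $y_j<1$ there. Lemma 4.2(a) gives $x=\bar e_2$ until $y_j$ returns to 1. It never does, because $S_{j2}<0$. ∎

## 5. Residents and new mutants

### 5.1 Staying for an exponential time

Call type $j$ *negligible* on $[a,b]$, where $b\le\infty$, if $X_j\to0$ uniformly on $[aL,bL]$. This holds if $y_j<1$ on $[a,b]$ and, when $b=\infty$, also $\theta_j<\infty$.

**Lemma 5.1.** *Let $p\in\mathbb R_+^3$ have nonempty support $I\subset J\subset\{0,1,2\}$, and put $\Pi(x)=\prod_{i\in I}x_i^{p_i}$. Assume that $p\cdot r(z)>0$ at every equilibrium $z$ supported in $J$ with $\Pi(z)=0$. Then there are $\eta,V>0$ with the following property.*

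*If $y_i(a)=1$ for $i\in I$, and the types outside $J$ are negligible on $[a,b]$, then for every $a'\in(a,b)$ and large $K$,*
$$\Pi(X)\ge\eta\quad\text{on }[a'L,\ bL\wedge e^{VK}].$$

*Proof.* Let $\Gamma$ be the compact set of points of $B$ supported in $J$ where $\Pi=0$. An orbit starting in $\Gamma$ lies in a coordinate plane and converges to an equilibrium in $\Gamma$. So each $x\in\Gamma$ has a time $T(x)\ge1$ with $\int_0^{T(x)}p\cdot r(\phi_sx)\,ds>2$. By compactness there are $\eta_0>0$ and $T$ such that this holds, with $T(x)\in[1,T]$, on
$$U=\{x\in B:\ \Pi(x)\le\eta_0,\ x_j\le\eta_0\text{ for }j\notin J\}.$$
By (3.1), if $X(t)\in U$, the integral of $p\cdot r(X)$ over $[t,t+T(X(t))]$ is at least 1. Concatenating these windows, we find a constant $c$ such that
$$\int_u^vp\cdot r(X(t))\,dt\ge\frac{v-u}T-c\qquad\text{if }X\in U\text{ on }[u,v)\subset[0,e^{VK}].\tag{5.1}$$

We may take $a'$ so close to $a$ that the types in $I$ have positive levels on $[a,a']$. If $X$ stayed in $U$ on $[aL,a'L]$ for infinitely many $K$, then (5.1) and (3.3) would give $p\cdot y(a')>p\cdot y(a)$. This contradicts $y_i\le1$. So $\Pi(X)>\eta_0$ at some time in $[aL,a'L]$.

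Put $\eta=\eta_0e^{-c-2}$. Suppose that $\Pi(X)$ later falls below $\eta$, first at a time $v\le bL\wedge e^{VK}$. Let $u$ be its last entrance into $[0,\eta_0]$ before $v$. Along the flow, $\log\Pi$ has derivative $p\cdot r$, and $\log\Pi$ is uniformly continuous on compact subsets of $\{\Pi>0\}$. Apply (3.1) with a small enough $\varepsilon$, decreasing $V$ accordingly. On each subinterval of $[u,v]$ of length at most 1, the increment of $\log\Pi(X)$ is then at least the integral of $p\cdot r(X)$ minus $1/T$. Summing and using (5.1) gives
$$\log\Pi(X(v))\ge\log\eta_0-o(1)-c-1,$$
a contradiction. ∎

**Lemma 5.2.** *Let $z=\bar e_j$, or $z=\bar e_{ij}$ with $S_{ij},S_{ji}>0$. For every $\varepsilon>0$ there is $V>0$ with the following property. If the types present in $z$ have level 1 at $a$, and the others are negligible on $[a,b]$, then for every $a'\in(a,b)$ and large $K$,*
$$\|X-z\|\le\varepsilon\quad\text{on }[a'L,\ bL\wedge e^{VK}].$$
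*If $a=0$ and $z=\bar e_0$, one may take $a'=0$.*

*Proof.* Apply Lemma 5.1 with $I=J$ the support of $z$ and $p=\mathbf 1_I$. The compact set of points of $B$ supported in $I$ with $\Pi\ge\eta$ is attracted uniformly to $z$. So some $\phi_T$ maps a neighbourhood of this set to within $\varepsilon/2$ of $z$, and (3.1) gives the claim.

If $a=0$ and $z=\bar e_0$, take $\eta_0<\bar n_0$, so that the lower bound on $\Pi(X)$ holds from time 0. On $[0,T]$, use (3.1) and $X(0)\to\bar e_0$. ∎

### 5.2 Establishment

By Lemma 4.2, $x=\bar e_0$ until a mutant reaches level 1. During this period $y_1(t)=S_{10}(t\wedge\theta_1)$. Since $y_1(\theta_1)=0$ when $\theta_1$ is finite, there are two possibilities.

- On $E_1^c$, we have $\theta_1=0$. The same is true under $\mathbb P^{(2)}$.
- On $E_1$, type 1 reaches level 1 at $t_1$. Under (Early) or (Late), type 2 is then still below level 1. After $t_1$ we have $x=z_1$ until $y_2=1$.

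So mutant $k$ arrives while $x$ is a known constant $z$. For $k=2$ on $E_1$ under (Late), $z=z_1$. Otherwise $z=\bar e_0$. The same alternative applies to type 2: on $E_2^c$ we have $\theta_2=\alpha$, and on $E_2$ its level starts with slope $r_2(z)$, which must then be positive.

**Lemma 5.3.** *Under $\mathbb P^{(1,2)}$, $\mathbb P(E_1)\to\pi_1$. Given $E_1$, or given $E_1^c$, the probability of $E_2$ tends to $r_2(z)^+/\beta_2$. Under $\mathbb P^{(2)}$ it tends to $S_{20}^+/\beta_2$.*

*Proof.* Consider mutant $k$. If $k=2$, condition on $E_1$ or $E_1^c$, which are determined before its arrival. The case $r_k(z)<0$ was just settled, so let $r_k(z)>0$ and put $q_*=1-r_k(z)/\beta_k\in(0,1)$. For $0<q<1$, the drift of $q^{N_k}$ is
$$\beta_kN_kq^{N_k-1}(1-q)\Big(1-\frac{r_k(X)}{\beta_k}-q\Big).$$
Stop the process when $X$ leaves a small neighbourhood of $z$. Then $q^{N_k}$ is a supermartingale if $q>q_*$ and a submartingale if $q<q_*$, and it starts at $q$.

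By Lemma 5.2 and the choice of $h$, with probability tending to one there is no stopping before $(a_k+h)L$. At that time $N_k=0$ on $E_k^c$. On $E_k$ we have $y_k(a_k+h)>0$, so $N_k\to\infty$. The expectation of $q^{N_k}$ is therefore $\mathbb P(E_k^c)+o(1)$. Letting $q$ approach $q_*$ from both sides gives $\mathbb P(E_k^c)\to q_*$. ∎

## 6. Proofs of Propositions 1 to 6

Lemma 5.3 supplies all the probabilities, so it remains to follow the limit path on each event. On $E_1\cap E_2$, if $S>0$, type 2 reaches level 1 at time
$$s=\begin{cases}t_1+\big(1-S_{20}(t_1-\alpha)\big)/S&\text{under (Early)},\\ \alpha+1/S=t_1+d&\text{under (Late)}.\end{cases}$$

**Proof of Propositions 1 and 2.** On $E_2^c$, type 2 dies out, so $\mathrm{FS}(\bar e_2)$ fails and $T(\bar e_2)\ge e^{VK}$. On $E_1^c\cap E_2$, it reaches level 1 at $\alpha+1/S_{20}$, and then $x=\bar e_2$ by Lemma 4.2. This also covers $\mathbb P^{(2)}$.

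On $E_1\cap E_2$ we claim that $x=\bar e_2$ after $s$. If $S_{01}<0$, then $y_0(s)<1$, and the claim follows from Lemma 4.2 and $S_{02}<0$. If $S_{01}>0$, it follows from Lemma 4.3 with $(i,j)=(0,1)$, provided we check that $S_{21}>0$ in Proposition 2. Write $\bar e_{01}=u\bar e_0+v\bar e_1$. The equation $r_0(\bar e_{01})=0$ gives $u<1<u+v$, so
$$S_{201}=(1-u-v)\rho_2+uS_{20}+vS_{21}<S_{20}+vS_{21}.$$
Thus $S_{201}>S_{20}$ does imply $S_{21}>0$.

Once $x=\bar e_2$, types 0 and 1 have negative slopes and die out. Lemma 5.2 then gives $\mathrm{FS}(\bar e_2)$. It also shows that $T(\bar e_2)/L$ tends to the time at which $y_2$ reaches 1, since type 2 is negligible before that time. Finally, $s-\alpha=1/\tilde S_{20}$ and
$$\frac1{\tilde S_{20}}-\frac1{S_{20}}=\Big(\frac1S-\frac1{S_{20}}\Big)\big(1-S_{20}(t_1-\alpha)\big).$$
The last factor is positive by (Early). ∎

**Proof of Proposition 3.** On $E_1$, type 2 is below level 1 at $t_1$ and can only have slope $S<0$ afterwards, so it dies out. It also dies out on $E_2^c$. On $E_1^c\cap E_2$, it reaches level 1. Lemma 5.1 with $J=\{0,2\}$ and $p=e_2$ then gives $\mathrm{Inv}$, because $r_2(0)$ and $S_{20}$ are positive. ∎

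**Proof of Proposition 4.** Since $S_{20}<0$, type 2 dies out on arrival outside $E_1\cap E_2$, and under $\mathbb P^{(2)}$. On $E_1\cap E_2$ we have $y_1(s)=y_2(s)=1$, and we must prove $\mathrm{Inv}$.

In case 1, type 0 dies out before $s$. Apply Lemma 5.1 with $J=\{1,2\}$ and $p=e_2$.

In cases 2 and 3 we have $S_{21}>0$. For case 3, note that the linear form $g_2-g_0$ is negative at $\bar e_0$ and positive at $\bar e_{01}$. It is therefore positive at $\bar e_1$, where $g_0>0$. Fix $p_1>|S_{20}|/S_{10}$. There are three possibilities.

- *$S_{12}>0$.* Apply Lemma 5.1 with $J=\{0,1,2\}$ and $p=(0,p_1,1)$. Clearly $p\cdot r>0$ at $0,\bar e_0,\bar e_1,\bar e_2$, and at $\bar e_{01}$ if it exists. If $\bar e_{02}$ exists, then $S_{02}<0$. In that case $g_1-g_0$ is positive at $\bar e_0$ and $\bar e_2$, hence at $\bar e_{02}$, so $p\cdot r(\bar e_{02})>0$.
- *$S_{12}<0<S_{02}$.* This occurs only in case 3, where $y(s)=(1,1,1)$. Apply Lemma 5.1 with $p=(p_0,p_1,1)$ and $p_0>p_1|S_{12}|/S_{02}$. The boundary equilibria are $0,\bar e_0,\bar e_1,\bar e_2,\bar e_{01}$, and $p\cdot r>0$ at each.
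- *$S_{12},S_{02}<0$.* Then $x=\bar e_2$ after $s$, by Lemma 4.2 in case 2 and by Lemma 4.3 with $(i,j)=(1,0)$ in case 3. The other types die out, and Lemma 5.2 applies. ∎

**Proof of Propositions 5 and 6.** On $E_1^c$, both mutants die out on arrival, and Lemma 5.2 gives $\mathrm{FS}(\bar e_0)$. On $E_1\cap E_2^c$, types 2 and 0 die out. In both cases $\mathcal N=0$.

Now work on $E_1\cap E_2$, reading types modulo 3. Put $s_1=t_1$, $d_1=d$, and
$$s_{m+1}=s_m+d_m,\qquad d_{m+1}=\frac{|S_{m-1,m}|}{S_{m-1,m+1}}\,d_m .$$
Suppose that type $m$ reaches level 1 at $s_m$ and type $m+1$ at $s_{m+1}$; this is true for $m=1$. By Lemma 4.2, $x=\bar e_m$ between these times. The previous resident $m-1$ therefore falls from level 1 by
$$f_m=|S_{m-1,m}|\,d_m.$$
If $f_m>1$, it dies out. If $f_m<1$, it climbs back with slope $S_{m-1,m+1}$ and reaches level 1 at $s_{m+2}$, which continues the induction. The first three falls are
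$$f_1=|S_{01}|d,\qquad f_2=\frac{|S_{12}||S_{01}|}{S_{02}}d,\qquad f_3=\frac{|S_{20}||S_{12}||S_{01}|}{S_{10}S_{02}}d .$$

In Proposition 5, $f_1<1<f_2$. So type 1 dies out, type 0 returns at $s_3$, and type 2 then dies out. Lemma 5.2 gives $\mathrm{FS}(\bar e_0)$.

In Proposition 6, (2.2) says that $f_1,f_2,f_3<1$. Moreover $d_{m+3}=\lambda d_m$, and $\lambda d=f_3/S_{21}<1/S_{21}<d$, so $\lambda<1$. Hence every $f_m<1$ and the induction never stops.

Type $m$ is below level 1 from time 0 (if $m=1$), or from slightly before $s_{m-1}$ (if $m\ge2$), until $s_m$. On every short interval after $s_m$, its average density tends to $\bar n_m>\varepsilon$. By induction, $\sigma_m/L\to s_m$. Therefore $\mathcal N\ge l$ for large $K$, and $D_l/L\to\lambda^{l-1}(d_1+d_2+d_3)$. ∎

## Appendix A. Proof of Lemma 3.1

Put $F(x)=(x_ir_i(x))_i$ and stop $X$ when it leaves $B$. Apart from one jump of size $1/K$ at $\alpha L$, the process $X(t)-\int_0^tF(X)\,du$ is a martingale with jumps of size $1/K$ at total rate $O(K)$.

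Let $0<\eta\le1/4$. By the exponential martingale inequality, there is $c>0$ such that, for large $K$, this process oscillates by more than $\eta$ on a given unit interval with probability at most $e^{-cK}$. With probability tending to one, this happens on none of the first $e^{cK/2}$ unit intervals.

On that event, a stay of length $s$ above $M-1$ raises $\|X\|$ by at most $\eta(s+2)-s+O(1/K)<1$. So $X$ does not leave $B$ during these intervals. For $\eta$ small in terms of $\varepsilon$ and $T$, Gronwall's lemma gives (3.1) with $V=c/3$. ∎

## Appendix B. The excluded sign pattern

These examples are not used in the proofs above. In both, $\beta_i=2$ and $\delta_i=1$.

### B.1 Proposition 1

Take $\alpha=3$ and
$$C=\begin{pmatrix}1&3/4&3\\3/4&1&11/10\\1/4&7/5&1\end{pmatrix}.$$
Then $S_{10}=S_{01}=1/4$, $S_{20}=3/4$, $S_{201}=2/35$, and $S_{02},S_{12},S_{21},S_{012}<0$. All the hypotheses printed in [3] hold.

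Let $\ell=2x_1-x_0-x_2$. On the plane $\ell=0$,
$$\dot\ell=x_0(r_1-r_0)+x_2(r_1-r_2)=\tfrac18x_0^2+\tfrac{59}{40}x_0x_2+\tfrac1{10}x_2^2 .$$
Also $\frac d{dt}\|x\|\ge\|x\|(1-3\|x\|)$. So $\phi_1$ maps the compact set $Q=\{x\in B:\ell\ge0,\ \|x\|\ge1/4\}$ into $\{\ell>0,\ \|x\|>1/4\}$.

On $E_1$, Lemma 5.2 gives $X(5L)\to\bar e_{01}$, which lies in the latter set. By (3.1), $X(5L+m)\in Q$ for all integers $m\ge0$ up to an exponential time. Since $\bar e_2\notin Q$, the probability of $\mathrm{FS}(\bar e_2)$ tends to $(1-\pi_1)S_{20}/\beta_2$, and not to $S_{20}/\beta_2$.

### B.2 Proposition 4

Take $\alpha=11$ and
$$C=\begin{pmatrix}1&0.9&1.1\\0.9&1&1.6\\1.1&0.4&1\end{pmatrix}.$$
Then $S_{10}=S_{01}=0.1$, $S_{20}=S_{02}=-0.1$, $S_{12}=-0.6$, $S_{201}=4/19$ and $S_{102}=-4/21$. Again the printed hypotheses hold. We show that type 2 dies out on $E_1\cap E_2$ as well, so that $\mathbb P^{(1,2)}(\mathrm{Inv})\to0$.

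The process $Z=X_0-X_1-X_2$ has drift exactly $Z(1-\|X\|)$. Put $R(t)=\int_0^t(1-\|X\|)\,du$, and stop when $R\le-0.4L$ or $X$ leaves $B$. Apart from a negligible jump at $\alpha L$, $Ze^{-R}$ is a martingale whose bracket on $[0,TL]$ is $O(K^{-0.2}L)$. Hence $Z=(1+o(1))e^R$ uniformly up to that time, in probability. We add this estimate to the definition of $G_K$.

On a limit path, put $\zeta(t)=1+\int_0^t(1-\|x\|)\,du$. As long as $\zeta>0.6$, the estimate gives
$$\zeta\le1,\qquad x_0\ge x_1+x_2,\qquad x_0=x_1+x_2\ \text{ where }\zeta<1.$$

On $E_1\cap E_2$, we have $x=\bar e_{01}$ from time 10 to $s=63/4$. Since $1-\|\bar e_{01}\|=-1/19$, this gives $\zeta(s)=53/76>0.6$. On the plane $x_0=x_1+x_2$ we have $r_2-r_1=0.4x_0$, so its only equilibria are $0$, $\bar e_{01}$ and $\bar e_{02}$. By Lemma 4.1(b), $x=\bar e_{02}$ after $s$ as long as $\zeta<1$. There $\zeta$ has slope $1/21$. Type 1 thus dies out at $s+21/4$, when $\zeta=72/76<1$.

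From then on, $x\in\{0,\bar e_0,\bar e_2,\bar e_{02}\}$, so $\zeta$ is nondecreasing. The inequality $x_0\ge x_2$ excludes $\bar e_2$. The bound $\zeta\le1$ allows only a finite total time at $0$ and $\bar e_{02}$. So $x=\bar e_0$ outside a set of finite measure. Since $S_{20}<0$, (3.3) forces $\theta_2<\infty$.
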